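# On the Saturation of Circuit Depth for Quantum Approximate Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical depth of the quantum approximate optimization algorithm (QAOA) is the least number of layers for which optimal angles bring the energy within a fixed tolerance of the ground state energy. From simulations of random MAX-2-SAT on up to 15 qubits, Akshay *et al.* conjectured that this depth saturates with clause density, and observed a saturation value linear in the number of variables $n$. We prove the corresponding upper bound. There are absolute constants $C$ and $\alpha_0$ such that, at every density $\alpha\ge\alpha_0$ and on almost every instance, $Cn$ layers reach total energy error $n^{-1/20}$. For $\alpha\ge40\log n$ they prepare an optimal assignment exactly. The ansatz is the standard one, and the angles depend on the instance. At fixed density we also prove a logarithmic lower bound, and show that an upper bound of $o(n/\log n)$ would give a subexponential quantum algorithm for the problem.

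## I. Introduction

QAOA alternates evolution under a problem Hamiltonian and a transverse field [1]. With optimal angles it converges to the ground state energy as the depth $p$ grows, but this gives no useful estimate of the depth required. At fixed depth, performance on satisfiability problems deteriorates with clause density [2]. Akshay *et al.* [3] therefore studied the depth needed for a fixed energy error on random MAX-2-SAT. They fitted a logistic function of density, whose plateau grew linearly for $5\le n\le15$.

Later work has approached the question from several sides. Simulations compare the required depth with the overparametrization threshold [4], and suggest that depth near $n^{1.3}$ solves the Sherrington–Kirkpatrick (SK) model exactly [5]. Sharp depth results are known for special families, such as the ring of disagrees [4,6] and designed oracle problems [7]. A recent preprint proves that QAOA approaches the SK ground state energy *per spin* at depths independent of $n$ [8], which still permits an extensive total error. For random instances, locality gives logarithmic lower bounds [9], and estimating the optimal depth is posed as an open problem in [10].

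The closest work in method is that of Mao *et al.* [11]. They split vertex sets by neighbourhood parity and show that, for MAX-CUT on $G(n,1/2)$, every single-qubit $X$ rotation is generated by the QAOA Lie algebra. That is a statement about reachability, and it does not bound the depth.

Here we prove that depth $O(n)$ suffices for random MAX-2-SAT, uniformly over all densities above a constant. To our knowledge no polynomial bound was known. The proof turns neighbourhood parities into hash addresses, and uses these to write an optimal assignment onto the qubits at constant average cost per variable.

## II. Background

### A. Quantum Approximate Optimization Algorithm

Let $\mathcal H$ count violated clauses, and let $\mathcal H_x=\sum_vX_v$. The ansatz, energy error and critical depth are

$$|\psi\rangle=\prod_{k=1}^pe^{-i\beta_k\mathcal H_x}e^{-i\gamma_k\mathcal H}|+\rangle^{\otimes n},$$

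$$f(p)=\min_{\boldsymbol\gamma,\boldsymbol\beta}\langle\psi|\mathcal H|\psi\rangle-\min\mathcal H,\qquad p^*(\epsilon)=\min\{p:f(p)\le\epsilon\}.$$

Since $\mathcal H$ has integer spectrum, energy error $\epsilon$ implies ground state overlap at least $1-\epsilon$.

A *word* is a product of pulses $e^{-i\gamma\mathcal H}$ and $e^{-i\beta\mathcal H_x}$. Global phases are ignored, so angles can be reduced to $\gamma\in[0,2\pi)$ and $\beta\in[0,\pi)$. A word $D$ with $|D|$ pulses is a QAOA circuit of depth at most $|D|$. Its inverse is a word of the same length.

### B. Satisfiability

A random instance has a set $V$ of $n$ variables and $m=\alpha n$ independent clauses. Each clause picks two distinct variables $u,v$ and two signs $s_u,s_v$ uniformly, and contributes $(1+s_uZ_u)(1+s_vZ_v)/4$. Thus

$$4\mathcal H=m+\mathcal H_1+\mathcal H_2,\qquad \mathcal H_1=\sum_vh_vZ_v,\qquad\mathcal H_2=\sum_{u<v}J_{uv}Z_uZ_v .$$

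Write $X^S=\prod_{v\in S}X_v$, define $Z^S$ likewise, and put $\bar{\mathcal H}=X^V\mathcal HX^V$. The operator $X^V$ is a single pulse and reverses the sign of $\mathcal H_1$. Hence evolution under $\bar{\mathcal H}$, $\mathcal H_1$ or $\mathcal H_2$, for any time, is a word of length $O(1)$.

The clauses form a multigraph $G$ of average degree $d=2\alpha$. A double edge counts as a cycle. Let $\Gamma$ be the graph of pairs of odd multiplicity, and $A$ its adjacency matrix over $\mathbb F_2$. We identify sets with vectors, so $AS$ is the set of vertices with an odd number of $\Gamma$-neighbours in $S$.

Given $G$, the fields $h_v$ are independent, each a sum of $\deg v$ uniform signs. The set $V_1=\{v:h_v\text{ odd}\}$ consists of the vertices of odd degree, in $G$ or equivalently in $\Gamma$.

Logarithms are natural unless marked, and implied constants are absolute. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$, uniformly in the stated range of $m$.

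## III. Linear Saturation Theorem

**Theorem 1.** There are absolute constants $C,\alpha_0$ such that for all $m\ge\alpha_0n$, w.h.p.

$$f(Cn)\le n^{-1/20}.$$

In particular $p^*(\epsilon)\le Cn$ w.h.p. for every fixed $\epsilon>0$. If $m\ge40n\log n$, then w.h.p. $f(Cn)=0$.

There is no upper limit on $m$. For each large $n$, the median critical depth therefore stays below $Cn$ as $\alpha\to\infty$, although the tolerance is fixed and the energy scale diverges.

**Proposition 2.** Fix $\alpha>0$ and $0<\epsilon\le0.3$.

(a) There is $c_\alpha>0$ such that w.h.p. $p^*(\epsilon)\ge c_\alpha\log n$.

(b) Suppose that w.h.p. $p^*(\epsilon)\le p(n)$, where $p(n)=o(n/\log n)$. Then a quantum algorithm given $p(n)$ finds an optimum of almost every instance in time $2^{o(n)}$.

So if random MAX-2-SAT at density $\alpha\ge\alpha_0$ requires exponential quantum time, Theorem 1 is optimal up to a factor $O(\log n)$. Proposition 2 is proved in Appendix E.

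## IV. Results

Theorem 1 rests on four exact pulse constructions, valid for every instance.

Let $R_S(\theta)=\prod_{v\in S}e^{-i\theta X_v}$. The *cost* $c(S)$ is the least $c$ such that $R_S(\theta)$ is a word of length at most $c$ for every $\theta$. Thus $c(V)=1$. Cost is subadditive under disjoint unions and under removal of a subset.

A *mask* for a set $M$ is a word $D$ with $DX_vD^\dagger=-X_v$ for $v\in M$, and $DX_vD^\dagger=X_v$ otherwise. Multiplying masks adds their sets over $\mathbb F_2$. For example, $e^{-i\pi\mathcal H_1/2}$ is a mask for $V_1$.

The first lemma uses spin echoes [12] to give a circuit form of the parity splitting in [11].

**Lemma 1.** (a) Suppose a word $D$ satisfies $DX_vD^\dagger=\pm X_v$ for each $v\in S$. Then the two parts $S_\pm$ defined by this sign have cost at most $2c(S)+2|D|$.

(b) There are fixed monic polynomials $f_t$ of degree $t\ge1$, with $f_1(A)=A$, such that $f_t(A)S$ has a mask of length at most $c(S)+4t$.

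*Proof.* For (a), $R_{S_\pm}(\theta)=R_S(\theta/2)\,D\,R_S(\pm\theta/2)\,D^\dagger$.

For (b), a Pauli string $X^xZ^z$ is a mask for $z$. Up to Pauli $Z$ gates, $e^{-i\pi\mathcal H}$ is the product of controlled-$Z$ gates on the edges of $\Gamma$. Conjugation by it sends $(x,z)$ to $(x,z+Ax)$. Conjugation by $e^{-i\pi\mathcal H_x/4}$ sends $(x,z)$ to $(x+z,z)$. Start from $X^S=R_S(\pi/2)$ and apply the first map $t$ times, with the second in between. ∎

A *frame* is a set $W$ together with a word $F$ such that $FX_vF^\dagger=\sigma_vY_v$ for all $v\in W$. Here $\sigma_v$ is a diagonal operator with eigenvalues $\pm1$ that acts outside $W$. We use two frames.

* The *field frame* has $W=V_1$, $F=e^{-i\pi\mathcal H_1/4}$ and $\sigma_v=\sin(\pi h_v/2)$. Both $c(W)$ and $|F|$ are $O(1)$.
* The *frame of a set* $T$ has $W=AT\setminus T$ and
$$F=e^{-i\pi(\mathcal H_2-X^T\mathcal H_2X^T)/8},\qquad\sigma_v=\sin\Big(\frac\pi2\sum_{u\in T}J_{uv}Z_u\Big).$$
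By Lemma 1, both $c(W)$ and $|F|$ are $O(c(T)+1)$.

Within a frame one can evaluate Boolean formulas, in the manner of Barrington [13].

**Lemma 2.** Let $(W,F)$ be a frame with $c(W),|F|\le c$. Let $S$ be the part of $W$ selected by a depth-$\delta$ formula, with binary AND and NOT gates, in sets that have masks of length at most $c$. Then $c(S)\le8^{\delta+1}c$.

Moreover, suppose the qubits of $S$ are in $|+\rangle$ and the $\sigma_v$ have definite values. Then the word $FR_S(\pi/4)F^\dagger$ *polarizes* $S$: it sets $Z_v=-\sigma_v$ on $S$ and changes nothing else.

*Proof.* Each input set, restricted to $W$, costs at most $4c$. Complementation in $W$ adds $c$. For $S'\subseteq W$, the word $FX^{S'}F^\dagger$ acts on $W$ as a mask for $S'$. So Lemma 1(a) gives $c(S'\cap S'')\le2c(S')+2c(S'')+4c$ for $S''\subseteq W$, and induction proves the bound. Finally, $FR_S(\pi/4)F^\dagger=\prod_{v\in S}e^{-i\pi\sigma_vY_v/4}$. ∎

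The fields supply independent random labels. For $j\ge2$ and $a\equiv1\pmod4$, use the signs of the field frame to define

$$V_{j,a}=\{v\in V_1:\sigma_vh_v\equiv a\bmod 2^j\}.$$

Give $v$ the *colour* $g_v=1$ if $h_v\equiv\pm2$ or $\pm3\pmod8$, and $g_v=0$ otherwise. Let $C_0,C_1$ be the colour classes.

**Lemma 3.** We have $c(V_{j,a})=O(2^j)$ and $c(C_0),c(C_1)=O(1)$. Given $G$, a vertex of degree at least two takes each colour with probability at most $3/4$.

*Proof.* Conjugating $R_{V_1}(\theta)$ by $e^{-i\pi\mathcal H_x/4}F$ gives $\prod_{v\in V_1}e^{-i\theta\sigma_vZ_v}$. So for $\eta=\pi/2^{j+1}$, the operator $e^{-i\eta\mathcal H_1}\prod_{v\in V_1}e^{i\eta a\sigma_vZ_v}$ is a word of length $O(1)$. On $v\in V_{j,a}$ it acts as $Z_v^{(\sigma_vh_v-a)/2^j}$. By Lemma 1(a), the two classes of level $j+1$ inside $V_{j,a}$ cost at most $2c(V_{j,a})+O(1)$. The induction starts from $V_{2,1}=V_1$.

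Next, $C_1=V_{3,5}\cup\{v:h_v\equiv2\bmod4\}$, and $e^{-i\pi\mathcal H_1/4}$ splits the second set off from $V\setminus V_1$.

For even degree $k\ge2$ we have $\mathbb E(-1)^{g_v}=\mathbb E\cos(\pi h_v/2)=0$. For odd $k\ge3$ we have $\mathbb E(-1)^{g_v}=\sqrt2\,\mathbb E\cos(\pi h_v/4)=2^{-(k-1)/2}\le1/2$. ∎

The linear depth comes from the next lemma. It combines the decomposition of uniformly controlled rotations [14] with multilevel hashing [15], arranged so that expensive address bits are rarely used.

Consider a list of sets $M_1,M_2,\dots$ with masks of lengths at most $c_1,c_2,\ldots\ge1$. A set *separates* $u,v$ if it contains exactly one of them. If no listed set does, write $u\sim v$ and put $\omega(u,v)=0$. Otherwise put $\omega(u,v)=c_1+\dots+c_i$, where $M_i$ is the first separating set.

**Lemma 4.** Let $Q\subseteq V$ and $\Lambda\ge1$ satisfy

$$\sum_{u,v\in Q}\omega(u,v)^8\le\Lambda^4n^2.\tag{1}$$

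Then every $\theta:Q\to\mathbb R$ that is constant on $\sim$-classes has an extension to $V$ for which $\prod_ve^{-i\theta_vX_v}$ is a word of length at most $100\Lambda n$.

*Proof.* Any $L$ sets, with masks $D_1,\dots,D_L$, give each vertex an address $a(v)\in\{0,1\}^L$ recording its memberships. For any $\phi:\{0,1\}^L\to\mathbb R$, the *table* $\prod_ve^{-i\phi(a(v))X_v}$ is a word of length at most

$$2^L\Big(1+2\sum_{j=1}^L2^{-j}|D_j|\Big).\tag{2}$$

To see this, write $\phi=\phi_++(-1)^{a_L}\phi_-$ with $\phi_\pm$ independent of $a_L$. Apply the table of $\phi_+$, and then the table of $\phi_-$ conjugated by $D_L$. The case $L=0$ is one pulse, and induction gives (2).

Now choose the address sets independently. Let the $j$th be a uniformly random $\mathbb F_2$-combination of those $M_i$ with $c_1+\dots+c_i\le2^{j/2}$. Then (2) is at most $6\cdot2^L$. If $u\not\sim v$, each bit with $2^j\ge\omega(u,v)^2$ separates them with probability $1/2$. Hence

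$$\Pr[a(u)=a(v)]\le2^{-L}\omega(u,v)^2.$$

Let $U\subseteq Q$ consist of at most $k$ inequivalent vertices. Hölder's inequality and (1) give $\sum_{u,v\in U}\omega^2\le\Lambda n^{1/2}k^{3/2}$. Take $2\Lambda\sqrt{nk}\le2^L<4\Lambda\sqrt{nk}$. For some choice of addresses, at most $k/2$ vertices of $U$ then share an address with another vertex of $U$.

Start with a set $U_0$ of class representatives in $Q$. Apply this construction to $U_t$ with $k=2^{-t}n$, and let $U_{t+1}$ be the colliding vertices. Stop when none remain. The tables have total length at most $\sum_t24\Lambda n2^{-t/2}<100\Lambda n$.

Fill the tables from last to first. In table $t$, set the entry of each $v\in U_t\setminus U_{t+1}$ so that the tables with index at least $t$ rotate $v$ by a total of $\theta_v$. Set all other entries to zero. Table $t$ then vanishes on $U_{t+1}$, so it preserves the totals already fixed. Equivalent vertices have the same address in every table. ∎

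## V. Construction Details

The circuit uses a partition $V=Q\cup B$ and a list of masks satisfying (1) with an absolute constant $\Lambda$. The set $B$ contains the small components of $G$ and a few vertices near short cycles. It is empty when $\alpha\ge40\log n$. There are three stages.

1. **Polarization.** Lemma 2 takes $|+\rangle^{\otimes n}$ to $|y\rangle_Q|+\rangle_B$ for some assignment $y$, using at most $n^{0.01}$ pulses.
2. **Correction.** There is an optimal assignment $z^*$ such that the set of $v\in Q$ with $y_v\ne z_v^*$ is a union of $\sim$-classes. Lemma 4, with $\theta_v\in\{0,\pi/2\}$, produces $|z^*\rangle_Q|+\rangle_B$ using at most $100\Lambda n$ pulses. The extra $X$ rotations on $B$ leave $|+\rangle_B$ unchanged.
3. **Completion.** With $Q$ held fixed, a discretized adiabatic evolution optimizes $B$ to total error $n^{-1/20}$, using $O(n^{0.86})$ pulses.

Appendix A justifies stages 1 and 2 for $d>\log^{10}n$. Appendices B and C do so for $2\alpha_0\le d\le\log^{10}n$, and Appendix D justifies stage 3. The total length is $100\Lambda n+o(n)$, and the first two stages are exact. This proves Theorem 1.

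At fixed density, the probability that no clause repeats is bounded away from zero. The theorem therefore also holds at fixed density when clauses are required to be distinct.

## VI. Conclusion

Above a constant density, the critical depth of QAOA on random MAX-2-SAT is at most linear in $n$, with a constant independent of density. This establishes, as an upper bound, the saturation and linear growth proposed in [3].

The result has three limitations. The constant $\alpha_0$ is large and unoptimized, so the range $\alpha\le4$ simulated in [3] is not covered. We prove neither the logistic shape nor an unconditional linear lower bound. Finally, our angles are built from an optimal assignment, which the definition of $p^*$ allows, so the construction is not an efficient solver.

The last point bears on the interpretation of depth data. A linear bound on critical depth can hold simply because $O(n)$ angles are able to encode the answer. Such a bound is evidence of quantum advantage only when the cost of finding the angles is also controlled.

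## Appendix A: Addressing Dense Instances

Let $d>\log^{10}n$, and take $Q=V$.

**Private neighbours.** W.h.p., for all distinct $u_1,\dots,u_4$, at least $\log^5n$ vertices of $V_1$ are $\Gamma$-adjacent to $u_1$ and to none of $u_2,u_3,u_4$.

To prove this, put $N=\binom n2$. The number $M$ of edges of $\Gamma$ has mean $\frac N2(1-(1-2/N)^m)$. Edge indicators are negatively correlated, because $(1-4/N)^m\le(1-2/N)^{2m}$. By Chebyshev's inequality, w.h.p. $\rho=M/N$ satisfies $\Omega(\log^{10}n/n)\le\rho\le2/3$. Given $M$, the graph $\Gamma$ is uniform. We may therefore work in $G(n,\rho)$, losing a factor at most $N+1$ in failure probability.

Delete the four vertices, and condition on the edges inside one half of the rest. The degree parities in that half are then independent, each even with probability $1/2+o(1)$. So at least $n/5$ vertices have even degree, except with probability $e^{-\Omega(n)}$. Each of them is independently adjacent to $u_1$ alone among the four with probability at least $\rho/27$, and then lies in $V_1$. A Chernoff bound gives failure probability $e^{-\Omega(\log^{10}n)}$, which survives the union bound.

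**Separation.** Fix such a $G$. Choose $j^*$ with $q=2^{j^*-2}\in[10\log_2n,20\log_2n)$. List the sets $AV_{j,a}$ for $2\le j\le j^*$ in order of increasing $j$. Their total mask length through level $j$ is $O(4^j)$.

The nontrivial Fourier coefficients of $\mathrm{Bin}(k,1/2)$ modulo $2q$ have modulus at most $\cos^k(\pi/2q)$. All degrees are at least $\log^5n$. Hence each $v\in V_1$ independently takes each of the $q$ labels $a$ of level $j^*$ with probability at least $1/(2q)$.

Let $b_u\in\mathbb F_2^q$ record which sets $AV_{j^*,a}$ contain $u$. Its coordinate sum is determined by $G$. Take distinct $u_1,\dots,u_4$ and vectors $\xi_1,\dots,\xi_4\in\mathbb F_2^q$, with some $\xi_i$ nonconstant. Averaging over the labels of the private neighbours of that $u_i$ gives

$$\big|\mathbb E(-1)^{\sum_i\xi_i\cdot b_{u_i}}\big|\le(1-1/q)^{\log^5n}.$$

By Fourier inversion, the four vectors $b_{u_i}$ are within $n^{-10}$ in total variation of independent vectors, each uniform subject to its coordinate sum. So w.h.p. all $b_u$ are distinct and nonzero. In particular all $\sim$-classes are singletons.

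Level $j$ fails to separate a given pair with probability at most $2^{1-2^{j-2}}+n^{-10}$, so $\mathbb E\,\omega^8=O(1)$. Also, $\omega$ is at most polylogarithmic, and its values on disjoint pairs are independent up to $O(n^{-10})$ in total variation. The sum in (1) thus has mean $O(n^2)$ and variance $n^{3+o(1)}$. This proves (1) w.h.p.

**Polarization.** Polarize $V_1$ in the field frame. Then, for each $a$ in turn, use the frame of $V_{j^*,a}$ to polarize the vertices of $AV_{j^*,a}$ not yet treated. These sets have formulas of depth $O(\log\log n)$, so the total length is polylogarithmic. Every vertex is treated, since $b_u\ne0$.

## Appendix B: Structure of Sparse Instances

In Appendices B–D, $2\alpha_0\le d\le\log^{10}n$, with $\alpha_0$ sufficiently large. Put

$$\ell=\frac{\log n}{\log d},\qquad s_0=\frac{80\log n}{d},\qquad r^*=\lfloor\ell/20\rfloor .$$

Then $\log\log n=o(\ell)$ and $s_0\le\ell/40$. Each quantity $2^{O(\ell)}$ below is at most $n^{0.01}$.

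Let $K$ be the 6-core of $G$, obtained by repeatedly deleting vertices of degree at most five. Link two vertices outside $K$ if their distance in $G$ is at most two. The resulting connected classes are called *clusters*.

A cluster $S$ is *exceptional* if the subgraph induced within distance $3|S|$ of $S$ contains a cycle. Let $B_1$ be the union of the exceptional clusters. Let $B$ consist of $B_1$ and all tree components of $G$, each of which is a cluster. Put $Q=V\setminus B$.

Every vertex of $Q\setminus K$ has a path to $K$ through its own cluster. All neighbours of $Q$ lie in $Q\cup B_1$.

**Lemma 5.** The following hold w.h.p.

(i) Every connected subgraph on at most $\ell/2$ vertices has at most one cycle, and so does every ball of radius at most $\ell/10$. Degrees are at most $\log^{11}n$. At most $n^{5/4}$ ordered pairs are within distance $\ell/8$.

(ii) Every cluster has fewer than $s_0$ vertices, $|B_1|\le\log\log n$, and $K\cap V_1\neq\emptyset$.

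(iii) $\Gamma[Q]$ is connected and has diameter at most $5\ell$.

If $\alpha\ge40\log n$, then $s_0\le1$, so (ii) gives $B=\emptyset$.

*Proof.* The expected number of ways to realize $e$ specified edges by distinct clauses is at most $(d/(n-1))^e$.

(i) A connected graph with two cycles contains a path with two further edges among its vertices. The expected number of these on $k$ vertices is $O(k^4d^{k+1}/n)$, which sums to $o(1)$ over $k\le\ell/2$. A ball of radius $r$ with two cycles contains such a subgraph on at most $4r+1$ vertices. The degree bound follows from Chernoff's inequality. The last claim follows from Markov's inequality, since the expected number of paths of length $k$ is at most $nd^k$.

(ii) A cluster of size $k$ touches at most $5k$ edges, as one sees by charging each edge to its first deleted endpoint. It also lies in a subtree with at most $2k$ vertices. By Cayley's formula, the expected number of $j$-vertex subtrees with a marked vertex subset is at most $n(4ed)^j$.

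Given the clauses of such a subtree, at least $m/2$ other clauses remain. Each independently touches a marked $k$-set with probability at least $k/n$. The probability that at most $5k$ do so is at most $e^{-dk/32}$. The expected number of clusters of size $k$ is therefore at most $ne^{-dk/40}$. The sum over $k\ge s_0$ is at most $2/n$.

An exceptional cluster of size $k$ lies in a subgraph formed by a tree on $j\le8k$ vertices and one further edge. That edge contributes a factor at most $2dj^2/n$. Hence $\mathbb E|B_1|\le\sum_kke^{-dk/40}=O(1)$, and Markov's inequality applies.

The set $V\setminus K$ touches at most $5|V\setminus K|$ edges. The same tail bound, summed over all $2^n$ sets, gives $|V\setminus K|<n/10$ w.h.p. On the other hand $\mathbb E|V_1|=\frac n2(1-(1-4/n)^m)$, and changing one clause changes $|V_1|$ by at most four. By bounded differences, $|V_1|>n/3$ w.h.p. So $K$ meets $V_1$.

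(iii) We first show that w.h.p. every connected set of size $k\in[\ell/2,n/d]$ has at least $dk/4$ outside neighbours in $G$. Replace $m$ by a Poisson variable of mean $m$. This makes edges independent and loses a factor $O(\sqrt m)$ in failure probability.

The expected number of connected $k$-sets is at most $n(2ed)^k$. The number of outside neighbours of a $k$-set is binomial with mean at least $dk/2$, independently of the edges inside it. The failure probability is thus at most $\sum_{k\ge\ell/2}n(2ed)^ke^{-dk/16}\le n^{-2}$.

By (i), there are no triple edges and each vertex meets at most one double edge. So $\Gamma[K]$ has minimum degree at least four, and by (i) its components have more than $\ell/2$ vertices. The same holds for $\Gamma[Q]$, whose components all meet $K$.

A connected $k$-set of $\Gamma[Q]$ in the above range has at least $dk/4-k-|B_1|\ge dk/5$ outside neighbours in $\Gamma[Q]$. A ball in $\Gamma[Q]$ therefore reaches size $\ell/2$ by radius $\lceil\ell/2\rceil$, and then grows by a factor $d/5$ per step until it exceeds $n/d$. One more step, from a connected subset of size $\lfloor n/d\rfloor$, gives $n/6$ vertices. The total radius is at most $2\ell$.

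Finally, any two disjoint sets of size at least $n/6$ are joined by more than $n$ clauses, except with probability $4^ne^{-dn/288}$. At most $n$ clauses belong to double edges. Any two of these balls therefore meet or are adjacent in $\Gamma$. ∎

Let $P$ be the part of $Q$ outside the 2-core of $G$. Each tree hanging from the 2-core lies in one cluster, and its attachment vertex lies in that cluster or in $K$. Thus $P$ is a union of whole pendant trees attached to vertices of $Q$. The *root* of $v\in P$ is the attachment vertex, and its *parent* is its neighbour towards the root.

Given $u\ne v$, call $x$ *visible at distance $r$* if $G$ has exactly one shortest path from the set $\{u,v\}$ to $x$, and that path has length $r$.

**Lemma 6.** Assume the conclusions of Lemma 5. Let $u\in Q$ and $v\in V\setminus\{u\}$.

(a) Either some vertex of $K$ is visible at distance at most $s_0$, or $u,v\in P$ have the same cluster and the same root.

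(b) If $x\in K$ is visible at distance $r<r^*$, then two of its neighbours in $K$ are visible at distance $r+1$.

*Proof.* (a) If $u\in K$, then $u$ itself is visible. Otherwise $u$ lies in a cluster $S$ of size $k<s_0$ whose neighbourhood of radius $3k$ is a tree $\mathcal T$. Suppose no vertex of $K$ is visible at distance at most $k$.

Consider any path from $u$ that ends at its first vertex $x$ in $K$. Such paths exist and have length at most $k$. All paths of length at most $k$ from $x$ lie in $\mathcal T$, so $x$ would be visible unless it were equidistant from $u$ and $v$. Hence $v\in\mathcal T$, and every such path passes through the midpoint $w$ of the $u$–$v$ path in $\mathcal T$.

The component of $G-w$ containing $u$ therefore misses $K$. It lies in $S$, so it is a tree attached to $w$ by one edge. The vertices on the path from $v$ to $w$, other than $w$, are visible at distance less than $k$. They are thus outside $K$, which gives $v\in S$. Exchanging $u$ and $v$ shows that $v$ also lies in a tree hanging from $w$.

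(b) The ball of radius $r^*+1$ about $x$ has at most one cycle. Within this ball, all but at most two edges at $x$ are bridges to disjoint tree branches. At most two of those branches contain $u$ or $v$. Since $x$ has at least six edges into $K$, two of them lead to tree branches containing neither. For such an edge $xx'$, every path of length at most $r+1$ from $x'$ to $\{u,v\}$ stays in the ball, and so begins with $x'x$. ∎

## Appendix C: Addressing Sparse Instances

Fix $G$ as in Lemma 5, so that only the signs are random. Put $a=\lceil2\log_2\log n\rceil$, $N=2^a$ and $b=\lceil\log_{4/3}(16N)\rceil$. For binary strings $w$ and bits $i$, define

$$E_\emptyset=C_1,\qquad E_{iw}=C_i\cap AE_w .$$

Lemmas 1 and 3 give $c(E_w)=O(2^{|w|})$.

The list begins with $f_t(A)C_1$ for $t=1,\dots,r^*$, whose masks have length $O(t)$. It continues with all $f_t(A)E_w$ for $1\le t\le r^*$ and $|w|=b$. The total mask length is polylogarithmic.

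**Lemma 7.** W.h.p. (1) holds with an absolute $\Lambda$. Moreover, w.h.p. $u\in Q$ is equivalent to another vertex $v\in V$ only if both lie in $P$ and have the same root.

*Proof.* Let $r=t+|w|$, and measure distance from $\{u,v\}$. Expand the powers of $A$ as sums over walks in $G$. Modulo two, the indicator that $f_t(A)E_w$ separates $u,v$ is then

$$\sum_{x\text{ at distance }r}n_x(w)\,g_x+(\text{a function of the colours at distance}<r).\tag{3}$$

Here $n_x(w)$ counts shortest paths to $x$ whose vertices at distances $t,\dots,r-1$ have colour string $w$.

Call a pair *regular* if a vertex of $K$ is visible at some distance $r_0\le s_0$. For a regular pair, Lemma 6(b) gives $N$ vertices of $K$ visible at distance $t=r_0+a$. Extend them by disjoint paths in $K$ to vertices visible at distance $t+b\le r^*$. The first $b$ vertices of these paths carry independent colour strings.

By Lemma 3, each string repeats an earlier one with conditional probability at most $N(3/4)^b\le1/16$. So there are at least $N/2$ distinct strings, except with probability $2^N16^{-N/2}=2^{-N}$.

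Select $N/2$ paths with distinct strings $w_i$, and let $x_i$ be their endpoints. Visibility gives $n_{x_i}(w_j)=\delta_{ij}$. Condition on all colours other than the $g_{x_i}$. By (3), failure of $f_t(A)E_{w_i}$ to separate the pair prescribes the value of $g_{x_i}$. Hence

$$\Pr[u\sim v]\le2^{-N}+(3/4)^{N/2}=o(n^{-2}).$$

A union bound and Lemma 6(a) prove the second claim.

For a regular pair, Lemma 6(b) also gives a visible vertex of $K$ at distance $r^*$. The path to it contains a visible vertex of degree at least two at each distance $1,\dots,r^*$. Reveal colours in order of distance, and use (3) with $w$ empty. The first $t\le r^*$ listed sets all fail to separate the pair with probability at most $(3/4)^t$. Therefore

$$\mathbb E\,\omega(u,v)^8\le\sum_{t\ge1}O(t^{16})(3/4)^{t-1}+(3/4)^{r^*}(\log n)^{O(1)}=O(1).$$

By Lemma 6(a), at most $ns_0$ pairs in $Q$ are not regular. So the sum in (1) has mean $O(n^2)$.

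Each $\omega(u,v)$ depends only on colours within distance $r^*+b\le\ell/16$ of the pair. By Lemma 5(i), only $O(n^{13/4})$ pairs of terms can be dependent. The variance is thus $o(n^4)$, and Chebyshev's inequality proves (1). ∎

**Polarization.** Fix signs satisfying Lemma 7, and choose $v_0\in K\cap V_1$. Its class is a singleton, described by a formula of depth $O(\log\log n)$ in the listed sets. Lemma 2 in the field frame gives it polylogarithmic cost and polarizes it. Define the *level* of $v\in Q$ as its distance from $v_0$ in $\Gamma[Q]$.

To spread the polarization we use auxiliary random sets $\Theta$. Form addresses from $L$ independent uniform combinations of all listed sets, where $4\log^{11}n\le2^L<8\log^{11}n$. Discard the addresses that occur in $B_1$, and keep every other address independently with probability $1/2$. Let $\Theta$ be the set of vertices with a kept address. By (2), it has polylogarithmic cost.

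A *run* takes independent copies $\Theta_j$ and sets

$$T_0=\{v_0\},\qquad W_j=AT_{j-1},\qquad T_j=W_j\cap\Theta_j\qquad(1\le j\le5\ell).$$

Inductively $T_j\subseteq Q$, $W_j\subseteq Q\cup B_1$, and vertices of $W_j\cap Q$ have level at most $j$. By Lemma 1, the costs of the $T_j$ and the mask lengths of the $W_j$ are $2^{O(\ell)}$.

We claim that a vertex of level $j\ge1$ lies in $W_j$ with probability at least $4^{1-j}$. This is clear for $j=1$. Let $v$ have level $j+1$, let $x$ be a $\Gamma$-neighbour of level $j$, and condition on a value of $W_j$ containing $x$. Only neighbours of level $j$ affect whether $v\in W_{j+1}$.

If $x\in P$, it is the only such neighbour. If $x\notin P$, its class is a singleton. In both cases $x$ is inequivalent to the other such neighbours, and to every vertex of $B_1$. With probability at least $1/2$ its address differs from all of theirs. The coin for that address then puts $v$ in $W_{j+1}$ with probability $1/2$. This proves the claim.

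By a union bound, there is a collection of $\lceil2\cdot4^{5\ell}\log n\rceil$ runs in which every vertex of level $j\ge1$ belongs to some $W_j$. Process all their pairs $(T_{j-1},W_j)$ in order of increasing $j$.

For each pair, obtain $S$ from $W_j$ by removing $v_0$, all previously processed sets $W$, and all $\sim$-classes that meet $B_1$. By Lemma 7, those classes miss $Q$. The set $T_{j-1}$ is already polarized and is disjoint from $S$. Since $S$ has a formula of depth $O(\ell)$, Lemma 2 in the frame of $T_{j-1}$ gives $c(S)=2^{O(\ell)}$ and polarizes $S$.

These sets and $\{v_0\}$ partition $Q$. So stage 1 has length $2^{O(\ell)}$, and

$$c(B)\le1+c(Q)\le n^{0.01}.\tag{4}$$

**Choice of optimum.** A vertex $v\in P$ of level $j$ is polarized from some $T_{j-1}$. Its only neighbour in that set is its parent $u$. The resulting spins $y\in\{\pm1\}^Q$ therefore obey

$$y_v=-J_{uv}y_u.\tag{5}$$

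This relation makes exactly one literal of the clause $uv$ true.

Take any optimal assignment and redefine it on $P$ by rule (5), working outwards from the roots. Every clause touching $P$ is now satisfied and no other clause changes, so the result $z^*$ is optimal. The product $y_vz_v^*$ is the same for all vertices of $P$ with a given root. By Lemma 7 it is constant on $\sim$-classes, as stage 2 requires.

## Appendix D: Optimizing the Remaining Variables

Divide $B$ into *blocks*: the set $B_1$, and the individual tree components. No clause joins two blocks. A block has $s\le\max(s_0,\log\log n)$ vertices and touches at most $5s$ clauses. Isolated vertices do not affect the energy and can be ignored.

Put $X_B=\sum_{v\in B}X_v$, $\lambda=1/(4\log n)$ and $q=5|B_1|+1$. Interpolate linearly along three segments:

$$-X_B\ \longrightarrow\ \bar{\mathcal H}+\mathcal H-\lambda X_B\ \longrightarrow\ \bar{\mathcal H}+q\mathcal H-\lambda X_B\ \longrightarrow\ \bar{\mathcal H}+q\mathcal H .$$

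The state $|z^*\rangle_Q$ is preserved, and the evolution factorizes over blocks. On each block we drop constants, so that $\mathcal H$ and $\bar{\mathcal H}$ count only clauses touching that block. All norms are then polylogarithmic.

**A gap bound.** Let $\Phi$ be diagonal on $s$ qubits, with entries in an interval of length $w$. For $\mu>0$,

$$\operatorname{gap}\Big(\Phi-\mu\sum_vX_v\Big)\ge\rho:=e^{-w}\tanh^s\mu .\tag{6}$$

Indeed, by the Trotter formula, the entries of $M=e^{-\Phi+\mu\sum X_v}$ lie between $e^{-\max\Phi}$ and $e^{-\min\Phi}$ times those of $e^{\mu\sum X_v}$. So any two entries have ratio at least $\rho$. Let $\psi$ be the Perron vector of $M$. The stochastic matrix $M_{xy}\psi_y/(M\psi)_x$ has entries at least $\rho\psi_y/\sum_z\psi_z$. By Doeblin's bound its other eigenvalues have modulus at most $1-\rho$. Thus $e^{-\mathrm{gap}}\le1-\rho$, which gives (6).

**The block $B_1$.** On the first two segments $\mu\ge\lambda$ and $w=O((\log\log n)^2)$. By (6), the unique ground state has gap at least $n^{-o(1)}$.

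On the last segment the transverse term has norm at most $1/4$, and the diagonal term has integer spectrum. The band arising from the ground space of $\bar{\mathcal H}+q\mathcal H$ is therefore separated from the rest by at least $1/2$. It contains the ground state. Since $0\le\bar{\mathcal H}<q$, every state in the final band minimizes $\mathcal H$.

**A tree block.** Here $\bar{\mathcal H}+\mathcal H=\sum_{uv}(1+J_{uv}Z_uZ_v)/2$. The first segment is $t(\bar{\mathcal H}+\mathcal H)-(1-t+t\lambda)\sum_vX_v$. It preserves the sector $\prod_vX_v=1$, which contains the initial state and the ground state. For $t\le1/2$, (6) gives gap at least $e^{-O(s)}$.

For $t\ge1/2$, use the states $\prod_{uv\in E'}(-J_{uv}Z_uZ_v)|+\rangle^{\otimes s}$, indexed by edge subsets $E'$. On a tree they form an orthonormal basis of the sector. In this basis the transverse field is diagonal, with range at most $2s$. Each coupling flips one edge bit with amplitude $-t/2$. So (6), applied to the $s-1$ edge bits, again gives gap at least $e^{-O(s)}$ within the sector.

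On the other two segments, the diagonal term vanishes on the two assignments obeying (5) on every edge. It is at least one on all others. The corresponding band contains the ground state and is separated by at least $1/2$. At the end it is spanned by satisfying assignments.

**Error and length.** We use two published estimates.

* Suppose a Hamiltonian $\mathcal K(t)$ is affine on $[0,1]$ and has a band of at most $\nu$ eigenvalues separated by a gap $\Delta$. Traversing it in time $\tau$ leaks amplitude at most $\tau^{-1}\big(2\nu\|\dot{\mathcal K}\|/\Delta^2+7\nu^{3/2}\|\dot{\mathcal K}\|^2/\Delta^3\big)$ from the band [16, Theorem 3].
* For a sum of two time-dependent terms, the fourth-order Suzuki formula uses $O(1)$ exponentials of those terms per step. A step of size $\delta$ has error $O((\Upsilon\delta)^5)$ for small $\Upsilon\delta$, where $\Upsilon\ge1$ bounds the norms of the terms and of their time derivatives [17].

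On every block, $\nu\le2^s$ and $1/\Delta$ are at most $n^{O(1/d)+o(1)}$. Give each segment time $\tau=n^{0.55}$ and $\lceil n^{0.85}\rceil$ Suzuki steps, splitting it into its diagonal and transverse terms.

The product formula also factorizes over blocks, and its error on each is $n^{-0.65+o(1)}$. For large $\alpha_0$, each block therefore ends with amplitude at most $n^{-0.54}$ outside its optimal assignments.

Since $z^*|_Q$ extends to a global optimum, optimizing every block gives a global optimum. The blocks touch at most $5n$ clauses in total, so the energy error is at most $5n\cdot n^{-1.08}\le n^{-1/20}$. By (4), the word has length $O(n^{0.86})$. ∎

## Appendix E: Derivation of the Lower Bounds

(a) We use the symmetry and locality argument of [18]. Put $p=\lfloor c_\alpha\log n\rfloor$ and $k=4p+4$. Count the components of $G$ that are paths on $k$ vertices in which every interior variable occurs with both signs. Up to negating variables, each is a satisfiable chain $x_1\Rightarrow\dots\Rightarrow x_k$.

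The expected count is $(1+o(1))\,n\,2^{1-k}d^{k-1}e^{-dk}$, which exceeds $\sqrt n$ for small $c_\alpha$. The same count for two disjoint chains shows that the second factorial moment is $1+o(1)$ times the square of the mean. So w.h.p. there are at least $\sqrt n/2$ chains.

The fields vanish in the interior of a chain. After $p$ layers with any angles, the Heisenberg evolutions of $Z_{p+2}$ and $Z_{3p+3}$ have disjoint supports in the interior. Both are odd under the global spin flip. The two measured bits are therefore independent and uniform.

With probability $1/4$, $x_{p+2}$ is true and $x_{3p+3}$ is false, which violates a clause of the chain. Energy errors add over components, so $f(p)\ge\sqrt n/8>\epsilon$. Since $f$ is nonincreasing, $p^*(\epsilon)>p$.

(b) Rounding all angles to a grid of spacing $1/(1000p(m+n))$ changes the state by at most $0.001$ in norm. Some grid point therefore outputs an optimum with probability above $2/3$. Run the circuit at every grid point and keep the best assignment found. There are $(p(m+n))^{O(p)}=2^{o(n)}$ points. ∎
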